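\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\id}{{\rm id}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Linear response for almost Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a smooth family $f_t$ of almost Anosov diffeomorphisms of the
two-torus. These maps are hyperbolic except at a fixed point $0$, where they are
tangent to the identity. Hu proved that their physical measure $\mu_t$ is either
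an SRB measure or the Dirac mass at $0$. We show that, for every smooth $\varphi$,
$$\textstyle\int\varphi\,d\mu_t=\varphi(0)+\max\{\beta(t)-1,0\}\,K(t)\,,$$
where $K$ is $C^\infty$ and $\beta(t)$ is an explicit function of the cubic terms
of $f_t$ at $0$. The SRB measure is finite exactly when $\beta>1$, and we prove
that the derivative is then the sum of Ruelle's series. This includes the range
$1<\beta\le2$, in which correlations are not summable. No skew product structure
is assumed. The proof rests on a cancellation at the neutral point, discovered by
Baladi and Todd for interval maps.
\end{abstract}
\maketitle

\section{Introduction}

Let $f_t$ be a smooth family of diffeomorphisms, each having a physical measure
$\mu_t$, and let $X_t=\partial_tf_t\circ f_t^{-1}$. The problem of {\it linear
response} is to decide whether the average of a smooth observable $\varphi$ is
differentiable in $t$, and whether
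\begin{equation}\label{ruelle}
\partial_t\int\varphi\,d\mu_t=\sum_{n=0}^\infty\int X_t\cdot\nabla(\varphi\circ f_t^n)\,d\mu_t\,.
\end{equation}
Both answers are positive for uniformly hyperbolic attractors \cite{KKPW,Ru}, and
Dolgopyat \cite{Do} treated a class of rapidly mixing partially hyperbolic systems.

The series \eqref{ruelle} is essentially a sum of correlations, so slow mixing
looks like an obstruction. Baladi and Todd \cite{BT} showed that it need not be
one. For Pomeau--Manneville interval maps, they noticed that the perturbation
vanishes at the neutral fixed point fast enough to cancel the singularities of the
invariant density. The function whose correlations enter the formula is therefore
small where orbits linger, and it decorrelates faster than a general observable.
Korepanov \cite{Ko} and Bahsoun and Saussol \cite{BS} obtained linear response
for these maps by inducing; see \cite{Le,Et} for other one-dimensional families.
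Arima \cite{Ar} showed that differentiability fails at the parameter where the
invariant measure becomes infinite, and found a one-sided derivative there.
Alves and Bahsoun \cite{AB} recently reached invertible examples, namely solenoids
which are skew products, with uniformly contracting fibres, over
Pomeau--Manneville maps.

In all these works the slow dynamics is carried by a one-dimensional map which is
given in advance as a smooth function of the parameter. A general diffeomorphism
has no such factor: its stable foliation has low regularity and moves with $t$.
To our knowledge, linear response has remained open for slowly mixing
diffeomorphisms beyond skew products. We settle it for the standard smooth model,
the {\it almost Anosov} diffeomorphisms of Hu \cite{Hu} (see also \cite{HY}).
Near the fixed point they read
\begin{equation}\label{local}
f(x,y)=\bigl(x(1+P(x,y)),\,y(1-Q(x,y))\bigr)+O(|(x,y)|^4)\,,
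\end{equation}
with $P=a_0x^2+a_1xy+a_2y^2$ and $Q=b_0x^2+b_1xy+b_2y^2$, so that expansion and
contraction degenerate together. The relevant exponent is
\begin{equation}\label{beta}
\beta=\frac{a_2+b_2}{2b_2}>\frac12\,.
\end{equation}
Hu gave sufficient conditions for the SRB measure to be finite, and others for it
to be infinite. Zhang and Hu \cite{ZH} proved polynomial bounds on correlations
under conditions on the coefficients. The exponent \eqref{beta} is due to Bruin
and Terhesiu \cite{BrT}, who computed return time tails when $a_1=b_1=0$ and $f$
is locally the time-one map of a flow; Bruin \cite{Br} allowed certain mixed terms.

We show (Theorem~\ref{main}) that the SRB measure is finite if and only if
$\beta>1$, and that in this whole range there is response of every order, with
\eqref{ruelle} as first derivative. Smoothness persists up to the threshold
$\beta=1$, where the response has a corner.

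The mechanism is the one found in \cite{BT}. At distance $r$ from the fixed point
the rate of hyperbolicity is only $r^2$, and the invariant directions and the
logarithms of the conditional densities have derivatives of size $1/r$. But
$X_t=O(r^3)$. As a result, orbits are displaced by $O(r)$, and the unstable
divergence of $X_t$ is $O(r^2)$. The sum of $r^2$ over a passage of length $\tau$
near $0$ is of order $\log\tau$, so that each derivative in $t$ costs only a
logarithm. The cones of densities used in \cite{BT} are not available here, since
$\mu_t$ need not have a density. What we prove instead is that the dynamics stays
hyperbolic, at rate $r^2$, in the singular metric $|dz|/r$
(Proposition~\ref{comp}).

\medskip
Several other ideas are borrowed. Differentiating the conjugacy and the Gibbs
measure separately goes back to \cite{KKPW,Ru}, and inducing was used for linear
response in \cite{Ko,BS}. The pole of the zeta function enters at the threshold
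as it does in \cite{Ar}. The first integral in Appendix~\ref{apptail} plays the
same role as in \cite{BrT}. The integration by parts along unstable leaves is
Ruelle's, and our expression for the unstable divergence is a version of that of
Ni and Tong \cite{NT}.

\section{Linear response formula for almost Anosov diffeomorphisms}

\subsection{Statement of the main result}

Write $r(z)$ for the distance from $z\in\TT$ to $0$. By a cone we mean a closed
double sector with nonempty interior. A $C^\infty$ diffeomorphism $f$ of $\TT$
fixing $0$ is (nondegenerate) {\it almost Anosov} if the following hold.
\begin{itemize}
\item[(A1)] There are continuous cone fields $\CC^u$, $\CC^s$ on $\TT$, with
$\CC^u\cap\CC^s=\{0\}$, $Df\,\CC^u\subset\CC^u$ and $Df^{-1}\CC^s\subset\CC^s$,
a Riemannian metric, and $\kappa>0$, such that
$$
\|Df\,v\|\ge(1+\kappa r^2)\|v\|\ \text{ on }\CC^u\,,\qquad
\|Df^{-1}v\|\ge(1+\kappa r^2)\|v\|\ \text{ on }\CC^s\,.
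$$
\item[(A2)] In suitable linear coordinates at $0$, the map has the form
\eqref{local}, where $a_0,a_2,b_0,b_2>0$ and $P+Q$ is positive
definite.\footnote{This is the normal form which Hu deduces from (A1) and
$Df(0)=\id$. The condition on $P+Q$ says that the axes are the only invariant
lines of the vector field $(xP,-yQ)$, so that the fixed point is a saddle.}
\end{itemize}
A {\it smooth family} of such maps is indexed by a compact interval $I$. We
require that $(t,z)\mapsto f_t(z)$ be $C^\infty$, that $\kappa$ be independent
of $t$, that the cones and the metric be continuous in $t$, and that the
coordinates in (A2) be smooth in $t$. Then $\beta(t)$, defined by \eqref{beta}, is
smooth, and for $(m,l)\ne(0,0),(0,1)$ we have
\begin{equation}\label{vanish}
|\partial_t^mD^lf_t(z)|\le C_{m,l}\,r(z)^{\max\{3-l,0\}}\,.
\end{equation}

An {\it SRB measure} is a nonzero invariant measure on $\TT\setminus\{0\}$, finite
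outside each neighbourhood of $0$, whose conditional measures on unstable leaves
are absolutely continuous. Hu \cite{Hu} proved that a transitive almost Anosov
diffeomorphism has one, and that Lebesgue almost every orbit equidistributes to
its normalisation if it is finite, and to $\delta_0$ if it is not. (Transitivity
and uniqueness follow from Propositions~\ref{split} and~\ref{srb}.) We denote this
physical measure by $\mu_t$.

\begin{theorem}[Linear response formula]\label{main}
Let $(f_t)_{t\in I}$ be a smooth family of almost Anosov diffeomorphisms, and let
$\varphi\in C^\infty(\TT)$.
\begin{itemize}
\item[(i)] The SRB measure of $f_t$ is finite if and only if $\beta(t)>1$.
\item[(ii)] There exists $K\in C^\infty(I)$ such that
\begin{equation}\label{shape}
\int\varphi\,d\mu_t=\varphi(0)+\max\{\beta(t)-1,0\}\,K(t)\,,\qquad\forall t\in I\,.
\end{equation}
If $\varphi\ge\varphi(0)$ and $\varphi$ is not constant, then $K>0$ on $\{\beta\ge1\}$.
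\item[(iii)] If $\beta(t)>1$, the series in \eqref{ruelle} converges, and
\eqref{ruelle} holds.
\end{itemize}
\end{theorem}

Thus the average of $\varphi$ is Lipschitz on $I$ and $C^\infty$ on $\{\beta>1\}$.
Where $\beta$ crosses $1$ with nonzero speed, it has one-sided derivatives of all
orders, but in general no derivative.

\begin{remark}
Here is a family which crosses the threshold. In eigencoordinates, the cat map is
near $0$ the time-one map of a multiple of $(x,-y)$. Following Katok \cite{Ka},
multiply this field by $\chi(x^2+y^2)$, where $\chi$ is smooth, concave, linear
near $0$, and equal to $1$ outside a small interval. The linearised field is a
positive multiple of a convex combination of
$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad
\frac1{x^2+y^2}\begin{pmatrix}3x^2+y^2&2xy\\-2xy&-x^2-3y^2\end{pmatrix}.
$$
Both point strictly into the cone $|dy|\le|dx|/2$ and strictly expand its vectors,
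and the same holds backwards for $|dx|\le|dy|/2$. So the resulting map satisfies
(A1) with a margin of order $r^2$, and it stays almost Anosov under any small
perturbation which is $O(r^3)$. It has $\beta=1$, and adding $(txy^2,0)$ near $0$
gives $\beta'(0)>0$.
\end{remark}

\begin{remark}
As in \cite{BT}, the fixed point stays neutral along the family. We make no claim
about perturbations which turn it into a hyperbolic point. In (iii) we prove
convergence of the partial sums, and do not assert absolute convergence.
\end{remark}

\subsection{Invariant cones}

We collect the estimates needed for the theorem. Propositions~\ref{split},
\ref{comp} and~\ref{exc} are proved in Appendix~\ref{appproofs}. Constants
$C,c>0$ and $\theta<1$ are independent of $t$ and of the orbit, and may change from
line to line. The symbol $\asymp$ means equality up to such a factor. From now on
lengths refer to the flat metric, and we often drop the index $t$. For an orbit
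$z_j=f^jz_0\neq0$ put $r_j=r(z_j)$ and $\Gamma_{ij}=\sum_{i\le l<j}r_l^2$. Note that
$r_{j+1}\asymp r_j$.

\begin{proposition}[Splitting and conjugacy]\label{split}
On $\TT\setminus\{0\}$ there are unit vector fields $e^u\in\CC^u$ and
$e^s\in\CC^s$, continuous in $(t,z)$, with $Df\,e^*=\lambda^*\,e^*\circ f$ and
$\lambda^*>0$ for $*=u,s$. Setting $\lambda^*_{ij}=\prod_{i\le l<j}\lambda^*(z_l)$,
we have
\begin{equation}\label{hyp}
\lambda^s_{ij}+1/\lambda^u_{ij}\le Ce^{-c\Gamma_{ij}}\,,\qquad
\Gamma_{0,\infty}=\Gamma_{-\infty,0}=\infty\,.
\end{equation}
There are a hyperbolic automorphism $A$ and homeomorphisms $h_t$, continuous in
$t$, with $f_th_t=h_tA$ and $h_t(0)=0$. Away from $0$, the images under $h_t$ of
the unstable and stable lines of $A$ are $C^1$ curves tangent to $e^u$ and $e^s$.
\end{proposition}

Let $\partial_u$ denote the derivative with respect to arclength on unstable leaves.

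\begin{proposition}[Compensation]\label{comp}
For $0\le\gamma\le3$ and $i\le j$,
\begin{equation}\label{weighted}
\lambda^s_{ij}\,(r_i/r_j)^\gamma+(\lambda^u_{ij})^{-1}(r_j/r_i)^\gamma
\le Ce^{-c(3-\gamma)\Gamma_{ij}}\,.
\end{equation}
Consequently, for $\gamma=0,1,2$,
\begin{align}
\label{green}
\sum_{j\le0}\lambda^s_{j0}\,r_j^{\gamma+2}+\sum_{j\ge0}\frac{r_j^{\gamma+2}}{\lambda^u_{0j}}&\le Cr_0^\gamma\,,\\
\label{dual}
\sum_{j\ge0}\lambda^s_{0j}\,r_j+\sum_{j\le0}\frac{r_j}{\lambda^u_{j0}}&\le \frac C{r_0}\,.
\end{align}
The fields $e^u$, $e^s$ are $C^1$ along unstable leaves, and, viewing
$\lambda^u_{j0}$ as a function of $z_0$,
\begin{equation}\label{leaf}
|\partial_ue^u(z_0)|+|\partial_ue^s(z_0)|+\sup_{j\le0}|\partial_u\log\lambda^u_{j0}|\le C/r_0\,.
\end{equation}
The last derivative converges locally uniformly as $j\to-\infty$.
\end{proposition}

\subsection{Excursions}

Fix a Markov partition for $A$ into small parallelograms $R_0,R_1,\dots$, with $0$
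in the interior of $R_0$.\footnote{Translate an Adler--Weiss partition for a power
of $A$ to a periodic point other than $0$, and refine it by its iterates under $A$.
The boundary lies on the stable and unstable lines of that periodic orbit.}
We take it fine enough that two periodic orbits of coprime periods avoid both $R_0$
and the boundaries. Let $\sigma:\Sigma\to\Sigma$ be the associated subshift, and
$\pi:\Sigma\to\TT$ the coding. Functions on $\TT$ are regarded as functions on
$\Sigma$ through $h_t\pi$, and we write $z_j=h_t\pi\sigma^j\omega$.

Let $Y$ be the set of $\omega\in\Sigma$ with $\omega_0\ne0$ and with infinitely many
nonzero symbols in each direction. Let $\tau$ be the return time to $Y$, and
$F=\sigma^\tau$. Neither depends on $t$. The {\it excursion} of $\omega$ is the word
$\omega_0\cdots\omega_\tau$. We write $\omega\sim_N\omega'$ if $F^k\omega$ and
$F^k\omega'$ have the same excursion for all $|k|\le N$. For a function $g$ on
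$\TT\setminus\{0\}$ set
$$
\bar g(\omega)=\sum_{0\le j<\tau}g(z_j)\,,\qquad\text{and let}\quad
\Phi_t=\overline{\log\lambda^u}\,.
$$

\begin{proposition}[Excursions]\label{exc}
For $\omega\in Y$ and $0\le j\le\tau$,
\begin{equation}\label{size}
r_j^{-2}\asymp1+\min\{j,\tau-j\}\,,\qquad e^{\Phi_t}\asymp\tau^{1+\beta(t)}\,.
\end{equation}
If $\omega\sim_N\omega'$, with $N\ge0$, then for $*=u,s$,
\begin{equation}\label{dist}
|z_j-z_j'|\le C\theta^Nr_j^3\,,\quad
|e^*(z_j)-e^*(z'_j)|\le C\theta^Nr_j^2\,,\quad
\Bigl|\log\frac{\lambda^*(z_j)}{\lambda^*(z'_j)}\Bigr|\le C\theta^Nr_j^4\,.
\end{equation}
\end{proposition}

In particular, the order of magnitude of $r_j$ does not depend on $t$, and over one
excursion
\begin{equation}\label{sums}
\sum r_j\le C\tau^{1/2}\,,\qquad\sum r_j^2\le C\log(1+\tau)\,,\qquad\sum r_j^{5/2}\le C\,.
\end{equation}

Call $g:Y\to\mathbb R$ {\it H\"older} if $|g(\omega)-g(\omega')|\le C\theta^N$
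whenever $\omega\sim_N\omega'$, $N\geq0$. Such a function may be unbounded. By
\eqref{dist} and \eqref{sums}, $\Phi_t$ is H\"older. We recall Sinai's reduction.
Let $\hat\omega\in Y$ have the same future $(\omega_j)_{j\ge0}$ as $\omega$, and a past
which depends only on $\omega_0$. If $g$ is H\"older, put
\begin{equation}\label{sinai}
u_g(\omega)=\sum_{k\ge0}\bigl(g(F^k\omega)-g(F^k\hat\omega)\bigr)\,,\qquad
g^+=g-u_g+u_g\circ F\,.
\end{equation}
Then $u_g$ is bounded, $g^+$ depends only on the future, and both are H\"older with
$\theta^{1/2}$ in place of $\theta$. These bounds are linear in the H\"older constant
of $g$.

With excursions as letters, $F$ is a topologically mixing countable Markov shift
with big images and preimages, and $e^{-\Phi_t^+}$ is summable over the letters by
\eqref{size}. The following facts are then classical \cite{MU,Sa,AD}. On the Banach
space $\BB$ of bounded H\"older functions of the future, the operator
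$$
\LL_tg(\omega)=\sum_{F\omega'=\omega}e^{-\Phi_t^+(\omega')}g(\omega')
$$
(the sum is over one-sided sequences) has a simple eigenvalue $e^{p_t}>0$, and the
rest of its spectrum lies in a smaller disc. If $\rho_t$, $\ell_t$ are right and
left eigenvectors with $\ell_t(\rho_t)=1$, then $g\mapsto\ell_t(g\rho_t)$ defines an
$F$-invariant probability $\nu_t$ on $Y$. It gives a cylinder of $N$ excursions
mass $\asymp\exp(-Np_t-\sum_{k<N}\Phi_t\circ F^k)$. It is also exponentially
$\psi$-mixing: if $E$ depends on the excursions of index $\le0$ and $E'$ on those of
index $\ge k\ge1$, then
\begin{equation}\label{psi}
|\nu_t(E\cap E')-\nu_t(E)\nu_t(E')|\le C\theta^k\nu_t(E)\nu_t(E')\,.
\end{equation}

\begin{proposition}[SRB measure and return times]\label{srb}
We have $p_t=0$. The image under $h_t\pi$ of
$\sum_{j\ge0}\sigma^j_*(\nu_t|_{\{\tau>j\}})$ is, up to a factor, the only SRB
measure of $f_t$. There are $\delta>0$ and $c_*(t)\asymp1$ such that, uniformly in $t$,
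\begin{equation}\label{tail}
\nu_t(\tau>n)=c_*(t)\,n^{-\beta(t)}\bigl(1+O(n^{-\delta})\bigr)\,.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{apptail}. As usual for invariant measures with
absolutely continuous conditionals (see \cite[\S6]{LY}), the conditional densities
$\varrho$ on unstable leaves satisfy
\begin{equation}\label{density}
\frac{\varrho(z)}{\varrho(z')}=\prod_{n\ge1}\frac{\lambda^u(f^{-n}z')}{\lambda^u(f^{-n}z)}\,,
\qquad\text{so that}\quad|\partial_u\log\varrho|\le C/r\ \text{ by \eqref{leaf}}\,.
\end{equation}
When $\beta>1$ the measure $\mu_t$ is mixing, because the one-sided tower over $F$
is an aperiodic recurrent Markov map with bounded distortion, hence exact
\cite{ADU}. By \eqref{tail} and \cite{Go}, the autocorrelation of $1_Y$ is then of
order $n^{1-\beta}$, which is not summable if $\beta\le2$. We shall not use this rate.

\subsection{Proof of Theorem~\ref{main}}

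\begin{proof}[Proof of Theorem~\ref{main}]
The measure in Proposition~\ref{srb} has mass $T(t)=\nu_t(\tau)$, so that (i)
follows from \eqref{tail}. When $\beta(t)>1$,
\begin{equation}\label{ratio}
\int\varphi\,d\mu_t=\nu_t(\bar\varphi)/T(t)\,.
\end{equation}

\smallskip
{\bf Step 0:} We show that for $p\ne0$ the point $z(t)=h_t(p)$ and the vector
$e^u_t(z(t))$ are $C^\infty$ in $t$, and that for $k\ge1$
\begin{equation}\label{tder}
|\partial_t^kz|\le C_k\,r(z)\,,\qquad|\partial_t^k[e^u_t(z)]|\le C_k\,,\qquad
|\partial_t^k[\log\lambda_t^u(z)]|\le C_k\,r(z)^2\,.
\end{equation}

Assume first that $p$ is periodic. The periodic orbit $z_j(t)=h_t(A^jp)$ is
continuous in $t$, and hyperbolic by \eqref{hyp}. So it is smooth in $t$, and so is
its unstable direction. Differentiating $z_{j+1}=f_t(z_j)$ gives
$$
\partial_t^kz_{j+1}=Df_t(z_j)\,\partial_t^kz_j+v_{j+1}\,.
$$
Here $v_{j+1}$ is a sum of terms
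$\partial_t^mD^lf_t(\partial_t^{k_1}z_j,\dots,\partial_t^{k_l}z_j)$, with
$(m,l)\ne(0,0),(0,1)$ and $1\le k_i<k$. By \eqref{vanish} and induction on $k$, each
term is $O(r_j^3)$. Split $v_j=v^s_j+v^u_j$ along $e^s$, $e^u$; these projections are
bounded, since the cones are uniformly transverse. The only bounded solution of the
recursion is
\begin{equation}\label{shadow}
\partial_t^kz_0=\sum_{j\le0}Df^{-j}v_j^s-\sum_{j>0}Df^{-j}v^u_j\,,
\end{equation}
and it is $O(r_0)$ by \eqref{green} with $\gamma=1$.

Next let $\vartheta$ be the angle of a unit vector $v$. Then $Df_t(z)$ acts by
$\vartheta\mapsto\vartheta+G(t,z,\vartheta)$. Both $G$ and $L=\log|Df_t(z)v|$ are
smooth in $(t,z,\vartheta)$ and vanish to second order at $z=0$. Let $\vartheta_j(t)$
be the angle of $e^u_t(z_j)$. Using the first bound in \eqref{tder} and induction on
$k$, we get
$$
\partial_t^k\vartheta_{j+1}=(1+\partial_\vartheta G)\,\partial_t^k\vartheta_j+O(r_j^2)\,.
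$$
The product of the multipliers from time $j$ to time $0$ is
$\det Df^{-j}(z_j)/(\lambda^u_{j0})^2\asymp\lambda^s_{j0}/\lambda^u_{j0}\le C\lambda^s_{j0}$.
So \eqref{green} with $\gamma=0$ gives the second bound in \eqref{tder}. The third
follows by differentiating $L(t,z_0,\vartheta_0)$.

The constants do not depend on the period. For general $p\ne0$, take periodic points
tending to $p$. The corresponding functions of $t$ converge uniformly and are bounded
in each $C^k(I)$. Hence they converge in $C^\infty(I)$, and \eqref{tder} passes to the
limit.

\smallskip
{\bf Step 1:} We prove smoothness for the induced system. Call a family
$g_t:Y\to\mathbb R$ {\it regular with envelope} $M(\tau)\ge c$ if, for each $k\ge0$,
the function $\partial_t^kg_t$ is bounded by $C_kM(\tau)$ and is H\"older uniformly in
$t$, with $\theta$ independent of $k$.

Suppose that $\varphi(0)=0$. We claim that $\bar\varphi$ is regular with envelope
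$\tau^{1/2}$, and that $\Phi_t$ is regular with envelope $\log(1+\tau)$. The size
bounds follow from \eqref{tder} and \eqref{sums}. For the H\"older bounds we use the
interpolation inequality
\begin{equation}\label{interp}
\|g\|_{C^k(I)}\le C_k\|g\|_{C^0(I)}^{3/4}\|g\|_{C^{4k}(I)}^{1/4}\,.
\end{equation}
Let $\omega\sim_N\omega'$. The function $t\mapsto\varphi(z_j)-\varphi(z_j')$ is
$O(\theta^Nr_j^3)$ in $C^0$ by \eqref{dist}, and $O(r_j)$ in $C^{4k}$ by \eqref{tder}.
So it is $O(\theta^{3N/4}r_j^{5/2})$ in $C^k$, and we may sum over $j$ by
\eqref{sums}. For $\log\lambda^u$ the two bounds are $O(\theta^Nr_j^4)$ and
$O(r_j^2)$, which are better. This proves the claim.

The operation \eqref{sinai} commutes with $\partial_t$ and preserves regularity and
envelopes. We fix $\theta$ in the definition of $\BB$ accordingly. The number of
inverse branches of $F$ with $\tau=n$ is bounded independently of $n$. If $g_t$ is
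regular with envelope $M$, then by \eqref{size} each such branch contributes to
$\partial_t^k[\LL_t(g_t^+\,\cdot)]$ an operator on $\BB$ of norm at most
\begin{equation}\label{branch}
C_k\,M(n)\,n^{-1-\beta(t)}\log^k(1+n)\,.
\end{equation}
Taking $g_t=1$, we see that $\LL_t$ is $C^\infty$ in operator norm. Its eigenvalue
$1$ is simple and isolated, so $\rho_t$ and $\ell_t$ can be chosen $C^\infty$.
Since
\begin{equation}\label{mean}
\nu_t(g_t)=\ell_t\bigl(\LL_t(g_t^+\rho_t)\bigr)\,,
\end{equation}
the function $\nu_t(g_t)$ is $C^\infty$ on $\{\beta>\gamma\}$ whenever $g_t$ is regular
with envelope $\tau^\gamma$. Hence $\nu_t(\bar\varphi)$ is $C^\infty$ on all of $I$,
because $\beta>1/2$, and $T$ is $C^\infty$ on $\{\beta>1\}$.

\smallskip
{\bf Step 2:} We complete the proof of (ii). Put
$c_n(t)=n^{\beta(t)}\nu_t(\tau>n)$. By \eqref{branch} and \eqref{mean},
$\|c_n\|_{C^k}\le C_k\log^k(1+n)$. By \eqref{tail},
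$\|c_n-c_{2n}\|_{C^0}\le Cn^{-\delta}$. So \eqref{interp} gives
$\|c_n-c_{2n}\|_{C^k}\le C_kn^{-\delta/2}$. Summing along $n,2n,4n,\dots$, we find
that $c_*$ is $C^\infty$ and that $\|c_n-c_*\|_{C^k}\le C_kn^{-\delta/2}$. On
$\{\beta>1\}$ we have
$$
T=c_*\,\zeta(\beta)+1+\sum_{n\ge1}(c_n-c_*)\,n^{-\beta}\,,
$$
where $\zeta$ is the Riemann zeta function. The last series is $C^\infty$ on
$\{\beta>1-\delta/2\}$, and $(\beta-1)\zeta(\beta)$ is an entire function equal to $1$
at $\beta=1$. Therefore $(\beta-1)T$ extends to a positive $C^\infty$ function on a
neighbourhood of $\{\beta\ge1\}$.

We may assume that $\varphi(0)=0$. Let $K$ be $\nu_t(\bar\varphi)/((\beta-1)T)$,
multiplied by a smooth cutoff which is supported in that neighbourhood and equals $1$
on $\{\beta\ge1\}$. Then \eqref{shape} holds, by \eqref{ratio} if $\beta>1$, and
because $\mu_t=\delta_0$ otherwise. The SRB measure charges every open set, which
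gives the statement on the sign of $K$.

\smallskip
{\bf Step 3:} We compute the derivative and rewrite the series. Fix $t$ with
$\beta(t)>1$, and subtract a constant from $\varphi$ so that, at this parameter,
$\mu(\varphi)=0$. Then $\bar\varphi$ has envelope $\tau$, and $\nu(\bar\varphi)=0$.
Let $Z=\partial_th_t\circ h_t^{-1}$. By Step~0, $Z=O(r)$ and $Z=f_*Z+X$. As in
\eqref{shadow},
\begin{equation}\label{Z}
Z=\sum_{n\ge0}f^n_*X^s-\sum_{n<0}f^n_*X^u\,,
\end{equation}
and the sum of the norms of the terms is bounded, by \eqref{green}.

We have $\partial_t\LL_t=-\LL_t(\Psi\,\cdot)$, with $\Psi=\partial_t\Phi^+_t$, and
$\nu(\Psi)=0$ because the leading eigenvalue is constant. Let
$\widetilde\LL=\rho^{-1}\LL(\rho\,\cdot)$ be the normalised operator. If $g$ is a
fixed H\"older function of the future, with $g=O(\tau)$ and $\nu(g)=0$, first order
perturbation theory in \eqref{mean} gives
$$
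\partial_t\nu_t(g)=-\sum_{k\ge1}\nu(g\,\widetilde\LL^k\Psi)-\sum_{k\ge0}\nu(\Psi\,\widetilde\LL^kg)
=-\sum_{k\in\ZZ}\nu(\Psi\cdot g\circ F^k)\,.
$$
Since $F$ is mixing, the last sum does not change if the coboundary of a bounded
function is added to $\Psi$ or to $g$. Differentiating \eqref{ratio}, we obtain
\begin{equation}\label{LRF}
\partial_t\int\varphi\,d\mu_t=\mu(Z\cdot\nabla\varphi)
-\frac1T\sum_{k\in\ZZ}\nu(\partial_t\Phi_t\cdot\bar\varphi\circ F^k)\,.
\end{equation}

Let $\eta$ be the covector field with $\eta(e^u)=1$ and $\eta(e^s)=0$, so that
$X^u=\eta(X)e^u$. Put
$$
w=\partial_u\eta+(\partial_u\log\varrho)\,\eta\,,\qquad
\Delta=\varrho^{-1}\partial_u\bigl(\varrho\,\eta(X)\bigr)=\eta(\partial_uX)+w(X)\,.
$$
By \eqref{leaf} and \eqref{density}, $w=O(1/r)$. Since $X=O(r^3)$ and $DX=O(r^2)$,
the singularity cancels:
\begin{equation}\label{cancel}
|\Delta|\le Cr^2\,,\qquad|\bar\Delta|\le C\log(1+\tau)\,.
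\end{equation}
For smooth $g$ vanishing near $0$, integration by parts on unstable leaves gives
$\mu(X^u\cdot\nabla g)=-\mu(\Delta g)$. This extends to all smooth $g$, because a
cutoff at radius $\epsilon$ creates an error $O(\epsilon^2)$. In particular
$\mu(\Delta)=0$. Apply the identity to $g=\varphi\circ f^n$ for each $n\in\ZZ$, and use
\eqref{Z}. This yields
\begin{equation}\label{partial}
\sum_{0\le n<N}\mu\bigl(X\cdot\nabla(\varphi\circ f^n)\bigr)
=\mu(Z\cdot\nabla\varphi)-\sum_{-\infty<n<N}\mu(\Delta\cdot\varphi\circ f^n)\,.
\end{equation}

We need two more properties of $\Delta$. Let a subscript $+$ denote composition with
$f$. Differentiating $\eta_+Df=\lambda^u\eta$ and \eqref{density} along leaves gives
\begin{gather*}
\lambda^u(\partial_u\eta)_+Df+\eta_+D^2f(e^u,\cdot)=(\partial_u\lambda^u)\eta+\lambda^u\partial_u\eta\,,\\
\lambda^u(\partial_u\log\varrho)_++\partial_u\log\lambda^u=\partial_u\log\varrho\,.
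\end{gather*}
Hence
\begin{equation}\label{adjoint}
w-w_+Df=B\,,\qquad\text{where}\quad B=\eta_+D^2f(e^u,\cdot)/\lambda^u=O(r)\,.
\end{equation}
Let a dot denote the derivative in $t$ along the conjugacy. Differentiate
$Df\,e^u=\lambda^ue^u_+$, using $\partial_tDf=DX_+Df$, and apply $\eta_+/\lambda^u$:
$$
\dot\lambda^u/\lambda^u=\eta(\partial_uX)_++B(Z)+\eta(\dot e^u)-\eta(\dot e^u)_+\,.
$$
By \eqref{adjoint} and $Df\,Z=Z_+-X_+$, the right-hand side is $\Delta_++b-b_+$, where
$b=w(Z)+\eta(\dot e^u)$ is bounded by \eqref{tder}. Thus $\partial_t\Phi_t-\bar\Delta$
is the $F$-coboundary of the bounded function $b-\Delta$, and we may replace
$\partial_t\Phi_t$ by $\bar\Delta$ in \eqref{LRF}.

Secondly, iterating \eqref{adjoint}, with $w=O(1/r)$ and \eqref{weighted}, gives
$$
w(e^s)(z_i)=\sum_{j\ge i}\lambda^s_{ij}\,B(e^s)(z_j)\,,\qquad
w(e^u)(z_i)=-\sum_{j<i}B(e^u)(z_j)/\lambda^u_{ji}\,.
$$
Let $\omega\sim_N\omega'$ and $0\le i<\tau$. For $j$ within $N/2$ excursions of $i$,
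\eqref{dist} shows that the products for $\omega$ and $\omega'$ have ratio
$1+O(\theta^{N/2})$, and that the values of $B(e^*)$ differ by $O(\theta^{N/2}r_j)$.
The remaining terms add up to $O(e^{-cN}/r_i)$ by \eqref{weighted}, since each
excursion adds at least $c$ to $\Gamma$. By \eqref{dual}, and after increasing
$\theta$, we get $|w(z_i)-w(z_i')|\le C\theta^N/r_i$. Therefore
\begin{equation}\label{Dholder}
|\bar\Delta(\omega)-\bar\Delta(\omega')|\le C\theta^N\log(1+\tau)\,.
\end{equation}

\smallskip
{\bf Step 4:} In view of \eqref{LRF} and \eqref{partial}, it remains to show that
\begin{equation}\label{GK}
\lim_{N,N'\to\infty}\sum_{-N'\le n<N}\mu(\Delta\cdot\varphi\circ f^n)
=\frac1T\sum_{k\in\ZZ}\nu(\bar\Delta\cdot\bar\varphi\circ F^k)\,.
\end{equation}
Thanks to \eqref{cancel}, the only moment we shall need is
$\nu(\tau\log(1+\tau))$, which is finite for all $\beta>1$.

Set $U=0$ on $Y$, and $U(\sigma^j\omega)=\sum_{j\le i<\tau}\Delta(z_i)$ for
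$\omega\in Y$ and $0<j<\tau$. Then $\Delta=\bar\Delta\,1_Y+U-U\circ\sigma$, and
$U\in L^1(\mu)$ by \eqref{cancel} and \eqref{sums}. The contribution of $U$ to the
left-hand side of \eqref{GK} telescopes, and it tends to zero because $\mu$ is mixing.
Recall that $\mu|_Y=\nu/T$, and put $S_N=\sum_{0\le n<N}\varphi\circ\sigma^n$. We shall
prove that
\begin{equation}\label{half}
\lim_{N\to\infty}\nu(\bar\Delta\,S_N)=\sum_{k\ge0}\nu(\bar\Delta\cdot\bar\varphi\circ F^k)\,.
\end{equation}

Let $\FF_k$ be the $\sigma$-algebra generated by the excursions of index $\ge k$, and
let $g=\nu(\bar\Delta\mid\FF_0)$. Then
$(\widetilde\LL^kg)\circ F^k=\nu(\bar\Delta\mid\FF_k)$. For $k\ge1$, approximate
$\bar\Delta$ by a function of the excursions of index at most $k/2$ in absolute value.
From \eqref{Dholder}, \eqref{psi} and $\nu(\bar\Delta)=0$ we see that
$\|\widetilde\LL^kg\|_\infty$ is finite and decays exponentially. So
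$H=\sum_{k\ge0}\widetilde\LL^kg$ satisfies $H-\widetilde\LL H=g$ and
$|H|\le C\log(1+\tau)$.

The function $\hat S_N(\omega)=S_N(\hat\omega)$ depends only on the future. By
\eqref{dist} and \eqref{sums}, $S_N-\hat S_N$ is uniformly bounded, and it converges
pointwise to the function $u=u_{\bar\varphi}$ of \eqref{sinai}. Hence
\begin{align*}
\nu(\bar\Delta\,S_N)
&=\nu(\bar\Delta\,u)+\nu\bigl(H\,(\hat S_N-\hat S_N\circ F)\bigr)+o(1)\\
&=\nu(\bar\Delta\,u)+\nu(H\bar\varphi^+)
-\nu\Bigl(H\sum_{0\le j<\tau}\varphi\circ\sigma^{N+j}\Bigr)+o(1)\,,
\end{align*}
where we used $S_N-S_N\circ F=\bar\varphi-\sum_{j<\tau}\varphi\circ\sigma^{N+j}$. Extend
$H$ to be constant along each excursion. The extension is in $L^1(\mu)$, and the third
integral equals $T\mu(H\cdot\varphi\circ\sigma^N)$, which tends to zero by mixing.
Finally,
$$
\nu(H\bar\varphi^+)=\sum_{k\ge0}\nu(\bar\Delta\cdot\bar\varphi^+\circ F^k)
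=\sum_{k\ge0}\nu(\bar\Delta\cdot\bar\varphi\circ F^k)-\nu(\bar\Delta\,u)\,.
$$
This proves \eqref{half}.

The properties \eqref{dist}, \eqref{psi} and \eqref{Dholder} are symmetric under time
reversal. The same argument, with past and future exchanged, shows that
$\sum_{-N'\le n<0}\nu(\bar\Delta\cdot\varphi\circ\sigma^n)$ tends to
$\sum_{k<0}\nu(\bar\Delta\cdot\bar\varphi\circ F^k)$. This gives \eqref{GK}, and
therefore (iii).
\end{proof}

\appendix

\section{Proof of Propositions~\ref{split}, \ref{comp} and~\ref{exc}}
\label{appproofs}

\begin{proof}[Proof of Proposition~\ref{split}]
If $\sum r_j^2$ converged along a half orbit, then $r_j$ would tend to $0$. But
$r_{j+1}/r_j=1+O(r_j^2)$ would force a positive limit. So both sums in \eqref{hyp}
diverge. The set $E^u(z)=\bigcap_{n\ge0}Df^n\CC^u(f^{-n}z)$ contains a line, and its
vectors stay bounded under backward iteration. It cannot contain two lines, since
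nonzero vectors of $\CC^s$ do not stay bounded. Its graph over
$I\times(\TT\setminus\{0\})$ is closed, so it is a continuous line field. The same
applies to $E^s$, and (A1) gives the bound in \eqref{hyp}.

We check that $f$ is expansive. By continuity of the cones, there is $\epsilon_0>0$
with two properties. First, a segment of length $\le\epsilon_0$ is either nowhere
tangent to $\CC^s$ or nowhere tangent to $\CC^u$. Second, a $C^1$ curve of length
$\le\epsilon_0$ which is nowhere tangent to one of these cone fields is a uniformly
Lipschitz graph, so its length is comparable to the distance between its ends. Join
two distinct nearby points by a segment, say nowhere tangent to $\CC^s$. Its forward
images are nowhere tangent to $\CC^s$, and their lengths tend to infinity by Fatou's
lemma. When the length first exceeds $\epsilon_0/\|Df\|_\infty$, the ends are a
definite distance apart. In the other case, iterate backwards.

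An expansive homeomorphism of $\TT$ is conjugate to a hyperbolic automorphism
\cite{Hi,Lw}. After composing with an affine map, we may assume that the conjugacy
$h_t$ fixes $0$ and is homotopic to the identity. Then $A$ is the action of $f_t$ on
homology, and $h_t^{-1}$ is Franks' semiconjugacy \cite{Fr}, which is unique and
depends continuously on the map. So $h_t$ is continuous in $t$.

By Peano's theorem, each $z\ne0$ lies in the interior of a short integral curve of
$E^u$. The backward images of this curve stay short. So $h_t^{-1}$ maps it into an
unstable line of $A$, hence onto a segment of that line. The same holds for $E^s$.
Orienting the lines of $A$ now defines $e^u$ and $e^s$. The multipliers $\lambda^*$
have constant sign, which is positive because $Df(0)=\id$.
\end{proof}

The other two propositions follow from a description of the passage near $0$.

\begin{lemma}\label{passage}
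There is $\epsilon_1>0$ such that every orbit segment in $\{0<r<\epsilon_1\}$ has an
index $j_*$ with
\begin{align*}
r_j^{-2}&\asymp r_i^{-2}+j-i\,,&\lambda^u_{ij}&\asymp(r_i/r_j)^{a_2/b_2}\,,&
\lambda^s_{ij}&\asymp(r_j/r_i)^3&&\text{if }i\le j\le j_*\,,\\
r_i^{-2}&\asymp r_j^{-2}+j-i\,,&\lambda^u_{ij}&\asymp(r_j/r_i)^3\,,&
\lambda^s_{ij}&\asymp(r_i/r_j)^{b_0/a_0}&&\text{if }j_*\le i\le j\,.
\end{align*}
\end{lemma}

\begin{proof}
We use the coordinates of (A2), and we may take $r^2=x^2+y^2$. Let
$\alpha\in[0,\pi/2]$ be the angle between $z$ and the $y$-axis. Then
\begin{align}
\label{angle}\alpha_{j+1}-\alpha_j&=(P+Q)(z_j)\sin\alpha_j\cos\alpha_j+O(r_j^3)\,,\\
\label{radius}\log(r_{j+1}/r_j)&=P(z_j)\sin^2\alpha_j-Q(z_j)\cos^2\alpha_j+O(r_j^3)\,.
\end{align}
Fix a small $\alpha_*>0$, and then $\epsilon_1\ll\alpha_*$. On
$[\alpha_*/2,\pi/2-\alpha_*/2]$ the angle increases by at least $cr_j^2$ at each step.
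So the segment goes through three consecutive stages, some of which may be empty:
$\alpha<\alpha_*$, then $\alpha_*\le\alpha\le\pi/2-\alpha_*$, then
$\alpha>\pi/2-\alpha_*$. In the middle stage $\sum r_j^2\le C$. Hence this stage lasts
$O(r^{-2})$ steps and changes $r$, $\lambda^u$, $\lambda^s$ by bounded factors. Let
$j_*$ be the last index of the first two stages, or the initial index if they are empty.

In the first stage, \eqref{radius} gives $r_j-r_{j+1}\asymp r_j^3$. Thus
$r_{j+1}^{-2}-r_j^{-2}\asymp1$ and $\sum r_j^3\le C$. By \eqref{angle},
\begin{equation}\label{repel}
\alpha_{j+1}-\alpha_j\ge c\,\alpha_jr_j^2-Cr_j^3\,,
\end{equation}
so the errors $\varepsilon_j=\alpha_jr_j^2+r_j^3$ have bounded sum.

The vertical direction does not belong to $\CC^u(0)$. Indeed, at the point $(0,y)$ a
nearly vertical vector is multiplied in norm by $1-(3b_2+o(1))y^2$, which (A1) forbids
in $\CC^u$. So, if $\epsilon_1$ is small, the $x$-component of a vector in $\CC^u$ is
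comparable to its length. At each step of the first stage, this component, the
radius, and the area are multiplied respectively by
\begin{equation}\label{factors}
1+a_2r_j^2+O(\varepsilon_j)\,,\qquad1-b_2r_j^2+O(\varepsilon_j)\,,\qquad
1+(a_2-3b_2)r_j^2+O(\varepsilon_j)\,.
\end{equation}
Since $\det Df^{j-i}(z_i)\asymp\lambda^u_{ij}\lambda^s_{ij}$, we get
$\lambda^u_{ij}\asymp e^{a_2\Gamma_{ij}}$, $r_j/r_i\asymp e^{-b_2\Gamma_{ij}}$ and
$\lambda^s_{ij}\asymp e^{-3b_2\Gamma_{ij}}$. This is the first line of the lemma. The
second line is the first one for $f^{-1}$, with $x$ and $y$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp}]
We first show that $\lambda^s_{ij}(r_i/r_j)^3\le C$. This is clear from \eqref{hyp} if
$r_j\ge\epsilon_1$. Otherwise, let $i'\ge i$ be minimal with $r_l<\epsilon_1$ for all
$i'\le l\le j$. Then $r_i\le Cr_{i'}$ and $\lambda^s_{ii'}\le C$, and
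Lemma~\ref{passage} applies between $i'$ and $j$. The bound for $\lambda^u$ is
symmetric. So \eqref{weighted} holds for $\gamma=3$. It holds for $\gamma=0$ by
\eqref{hyp}, and in between by taking geometric means. Since
$\sum_{j\ge0}r_j^2e^{-c\Gamma_{0j}}$ and $\sum_{j\le0}r_j^2e^{-c\Gamma_{j0}}$ are
bounded, \eqref{green} and \eqref{dual} follow. The tails $|j|\ge n$ of these series
gain a factor $e^{-c\Gamma_{0n}}$ or $e^{-c\Gamma_{-n,0}}$, so the convergence is
locally uniform in $z_0\ne0$.

For \eqref{leaf}, take a smooth line field in $\CC^s$ and pull it back by $f^n$. The
result tends to $E^s$ locally uniformly. The action of $Df^{-j}(z_j)$ on directions in
$\CC^s$ has derivative $\asymp\lambda^s_{0j}/\lambda^u_{0j}$. Moreover
$D^2f(z_j)=O(r_j)$ and $|\partial_uz_j|=\lambda^u_{0j}$. By the chain rule, the
$\partial_u$-derivative at $z_0$ of the pulled back field is a sum over $0\le j<n$ of
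terms $O(\lambda^s_{0j}r_j)$, plus a boundary term $O(\lambda^s_{0n})$. Each term of the
sum converges locally uniformly as $n\to\infty$, and the boundary term tends to zero.
By \eqref{dual}, $e^s$ is $C^1$ along leaves, with $\partial_ue^s=O(1/r)$.

For $e^u$, push forward a smooth line field in $\CC^u$. The terms are now
$O(r_j/\lambda^u_{j0})$, for $j<0$, and the conclusion is the same. Since
$Df=\id+O(r^2)$, it follows that $\partial_u\log\lambda^u=O(r+r^2/r)=O(r)$. A last
application of \eqref{dual} gives the statements on $\partial_u\log\lambda^u_{j0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exc}]
We take the partition so fine that each $h_t(R_a)$ has diameter much smaller than
$\epsilon_0$ and $\epsilon_1$. As $0$ is interior to $R_0$, we have
$r_0\asymp r_\tau\asymp1$. The case $\tau=1$ of \eqref{size} is then clear. Otherwise
Lemma~\ref{passage}, applied to $z_1,\dots,z_{\tau-1}$, gives
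$r_{j_*}^{-2}\asymp j_*\asymp\tau-j_*$, and hence $r_{j_*}^{-2}\asymp\tau$. The estimate on
$r_j$ follows, and
$$
\lambda^u_{0\tau}\asymp r_{j_*}^{-a_2/b_2-3}\asymp\tau^{1+\beta}\,.
$$
This applies to every orbit which visits the closed rectangles prescribed by the
excursion.

Let $\omega\sim_N\omega'$, and let $\omega''$ have the past of $\omega$ and the future
of $\omega'$. The points of the unstable arc from $z_0$ to $z_0''$ visit the same
rectangles until the end of the excursion of index $N$, and at that time the image of
the arc has bounded length. Along the arc, the expansion from time $j$ to time $\tau$
is at least $cr_j^{-3}$, by \eqref{weighted}. The expansion over the next $N$
excursions is at least $ce^{cN}$, by \eqref{hyp}. So $|z_j-z_j''|\le C\theta^Nr_j^3$.
The stable arc from $z_0''$ to $z_0'$ is treated symmetrically, and the first bound in
\eqref{dist} follows.

Whenever $\omega_j=\omega_j'$, the vector $e^u(z_j')$ is a positive multiple of
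$e^u(z_j)+q_je^s(z_j)$ with $|q_j|\le C$, because the rectangles are small. Applying
$Df(z_j')=Df(z_j)+O(r_j|z_j-z_j'|)$, we find, within the common excursions,
$$
q_{j+1}=\frac{\lambda^s(z_j)}{\lambda^u(z_j)}\,q_j+O(r_j|z_j-z_j'|)\,.
$$
In the excursion of index $-k$ the error term is $O(\theta^{N-k}r_j^4)$. Iterating from
the start of the excursion of index $-N$ gives $|q_0|\le C\theta^N$, for a larger
$\theta<1$. Then \eqref{weighted} and \eqref{green}, with $\gamma=2$, give
$|q_j|\le C\theta^Nr_j^2$ for $0\le j\le\tau$. Finally,
$$
|\log\lambda^u(z_j)-\log\lambda^u(z'_j)|\le C\bigl(r_j|z_j-z_j'|+r_j^2|q_j|\bigr)\le C\theta^Nr_j^4\,.
$$
The bounds for $e^s$ and $\lambda^s$ follow by reversing time.
\end{proof}

\section{The SRB measure and the tail of the return time}
\label{apptail}

We prove Proposition~\ref{srb}. A choice of past $(\omega_j)_{j\le0}$ in $Y$ determines
an unstable arc $W$ which crosses $h_t(R_{\omega_0})$. Up to a countable set, $W$ is
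partitioned into subarcs according to the first $N$ excursions. At the end of these
excursions each subarc crosses a rectangle fully. Since $\Phi_t$ is H\"older, its
length is therefore $\asymp\exp(-\sum_{k<N}\Phi_t\circ F^k)$. These lengths add up to
$|W|\asymp1$, so $p_t=0$.

By the estimate on the mass of cylinders, the conditional measure of $\nu_t$ given the
past is then comparable to arclength on $W$. Thus the measure in the proposition has
absolutely continuous conditionals. It is finite outside each neighbourhood of $0$ by
\eqref{size}, so it is an SRB measure.

Conversely, consider any SRB measure. Only countably many points of an unstable arc
never leave $h_t(R_0)$ from some time on, so the measure is recurrent. Hence it gives
no mass to the stable and unstable leaves of a periodic orbit, and it lifts to
$\Sigma$. Its restriction to $Y$ is finite and $F$-invariant, with a future marginal
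which is absolutely continuous with respect to that of $\nu_t$. By ergodicity this
restriction is a multiple of $\nu_t$. This proves uniqueness.

\smallskip
We turn to \eqref{tail}. Suppose that $0$ may follow $\omega_0$. Then $W$ contains a
unique point $z^*$ whose future symbols are all $0$, and the sets $W\cap\{\tau>n\}$ are
arcs shrinking to $z^*$. Let $z\in W$ be at small leaf distance $\xi$ from $z^*$. We
shall show that
\begin{equation}\label{dulac}
\tau(z)=c_W^\pm\,\xi^{-1/\beta}\bigl(1+O(\xi^\delta)\bigr)\,,\qquad c_W^\pm\asymp1\,,
\end{equation}
where the sign records the side of $z^*$, and $\delta>0$ may decrease from line to line.
By \eqref{density}, the conditional density on $W$ is uniformly Lipschitz and bounded
below. So \eqref{tail} follows by inverting \eqref{dulac} and integrating over $W$.

We use the notation of Lemma~\ref{passage}. The orbit of $z^*$ stays in the first stage
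forever. Its angle satisfies $\alpha_j^*\le Cr_j^*$, since otherwise \eqref{repel} and
the divergence of $\Gamma$ would drive it out of that stage. Along this orbit the
errors in \eqref{factors} are thus $O((r_j^*)^3)$, and their tails are $O(r_j^*)$. So
the $x$-component of $Df^je^u(z^*)$ has absolute value
$$
c_1\,(r_j^*)^{-a_2/b_2}\bigl(1+O(r^*_j)\bigr)\,,\qquad c_1=c_1(W)\asymp1\,.
$$
Let $m$ be the first time at which the image of the arc from $z^*$ to $z$ has length at
least $(r^*_m)^{3/2}$. Along this image, the radius, the direction $e^u$ and the
expansion $\lambda^u_{0m}$ are constant up to relative errors $O(r_m^{1/2})$, by
\eqref{leaf}. Since $\alpha^*_m=O(r_m)$ and $1+a_2/b_2=2\beta$, we obtain
\begin{equation}\label{match}
\alpha_m=c_1\,\xi\,r_m^{-2\beta}\bigl(1+O(r_m^{1/2})\bigr)\asymp r_m^{1/2}\,.
\end{equation}
In particular $r_m$ is comparable to a positive power of $\xi$.

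Work in the quadrant containing $z_m$, which depends only on $W$ and on the side. Write
$P(\alpha)$, $Q(\alpha)$ for the values of $P$, $Q$ on the unit circle, and put
$J=(P+Q)\sin\alpha\cos\alpha$. The field $(xP,-yQ)$ has the first integral
$E=r\,k(\alpha)$, where
$$
k'/k=(Q\cos^2\alpha-P\sin^2\alpha)/J\,.
$$
We normalise $k(\alpha)=\alpha^{1/(2\beta)}(1+O(\alpha))$ at $0$. At the other end,
$k\asymp(\pi/2-\alpha)^{\gamma_0}$, with $\gamma_0=a_0/(a_0+b_0)$. By \eqref{match},
\begin{equation}\label{energy}
E_m:=E(z_m)=(c_1\xi)^{1/(2\beta)}\bigl(1+O(\xi^\delta)\bigr)\,.
\end{equation}

Let $m'$ be the first time after $m$ at which $\pi/2-\alpha_j\le r_j^{1/2}$ or
$r_j\ge\epsilon_1$. For $m\le j<m'$ we have $J(\alpha_j)\ge cr_j^{1/2}$. Indeed, this
holds at time $m$, and during the rest of the first stage $\alpha$ increases while $r$
decreases; afterwards it follows from the definition of $m'$. So \eqref{angle} and
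\eqref{radius} give
\begin{equation}\label{steps}
\alpha_{j+1}-\alpha_j=r_j^2J(\alpha_j)\bigl(1+O(r_j^{1/2})\bigr)\,,\qquad
\log\frac{E(z_{j+1})}{E(z_j)}=O(r_j^{5/2})\,.
\end{equation}
By Lemma~\ref{passage}, $\sum_{m\le j<m'}r_j^{5/2}\le C(r_m^{1/2}+r_{m'}^{1/2})\le C$.
Thus $E(z_j)\asymp E_m$ up to time $m'$. In the third stage this implies
$r_j^{1+\gamma_0/2}\le CE_m$. For small $\xi$, the time $m'$ is therefore determined by
the condition on the angle, and $r_{m'}=O(\xi^\delta)$. Using \eqref{steps} again, we
get $E(z_j)=E_m(1+O(\xi^\delta))$ for $m\le j\le m'$.

Substitute $r_j=E(z_j)/k(\alpha_j)$ in the first relation of \eqref{steps}. The function
$k^2/J$ changes by a factor $1+O(r_j^2)$ over one step, so
$$
m'-m=E_m^{-2}\bigl(1+O(\xi^\delta)\bigr)\int_{\alpha_m}^{\alpha_{m'}}\frac{k^2}{J}\,d\alpha
=E_m^{-2}\bigl(1+O(\xi^\delta)\bigr)\int_0^{\pi/2}\frac{k^2}{J}\,d\alpha\,.
$$
The last integral converges at a polynomial rate at both ends. By Lemma~\ref{passage},
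the number of remaining steps is
$$
m+(\tau-m')\le C(r_m^{-2}+r_{m'}^{-2})\le CE_m^{-2}\bigl(k(\alpha_m)^2+k(\alpha_{m'})^2\bigr)
=O(E_m^{-2}\xi^\delta)\,.
$$
Together with \eqref{energy}, this proves \eqref{dulac}, and with it
Proposition~\ref{srb}. \qed

\end{document}
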